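# Szegő and Bergman projections for (0,q)-forms at Levi-degenerate points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiao obtained complete asymptotic expansions of the Szegő and Bergman kernels for $(0,q)$-forms when the Levi form is non-degenerate everywhere. We obtain complete expansions at degenerate points, in every dimension and for definite or indefinite Levi forms. Non-degeneracy is replaced by a condition on a finite jet at the point. In particular, the Bergman and Szegő kernels of a smoothly bounded pseudoconvex domain have complete expansions at every h-extendible boundary point.

## 1. Introduction

### Previous results

Fefferman [F] and Boutet de Monvel–Sjöstrand [BS] described the singularities of the Bergman and Szegő kernels of strictly pseudoconvex domains. Hsiao [Hs] extended this to $(0,q)$-forms and everywhere non-degenerate Levi forms. He assumes closed range of $\Box_b^{(q)}$ for the Szegő projection. For the Bergman projection he assumes $Z(q\pm1)$, which implies closed range of $\Box^{(q)}$. Hsiao–Marinescu [HM1, HM2] localized these theorems to the non-degenerate part of the manifold and extended them to spectral projections.

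At degenerate points, the best results known to me are these.

* Hsiao–Savale [HS] obtained complete pointwise expansions for $q=0$ on pseudoconvex finite type CR manifolds of dimension three and domains in $\mathbb C^2$. They describe the higher-dimensional problem as wide open.
* Boas–Straube–Yu [BSY] found the leading term of the Bergman kernel at h-extendible (semiregular) points [Y, DH] in any dimension.
* Kamimoto [Ka] obtained complete expansions on rigid model domains with torus symmetry.
* For powers of semipositive line bundles, Marinescu–Savale [MS] obtained complete expansions on Riemann surfaces. Chiang [Ch] did so in higher dimension for $q=0$ and quasihomogeneous models, under spectral gap assumptions which he verifies for a class of weights.

Herbort [He] showed that at a general finite type point in $\mathbb C^3$ the Bergman kernel need not grow like a power of the distance. So expansions of the form proved below need a hypothesis beyond finite type.

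### The class of points

Fix an even integer $m\ge2$, an integer $0\le\nu\le n$, and positive integers $w_1,\dots,w_n$ with $w_j=m/2$ for $j\le\nu$ and $w_j<m/2$ for $j>\nu$. For $x=(z,t)\in\mathbb C^n\times\mathbb R$ put
$$h\cdot x=(h^{w_1}z_1,\dots,h^{w_n}z_n,h^mt),\qquad Q=m+2\sum_j w_j .$$

A plurisubharmonic polynomial $P$ with $P(h\cdot z)=h^mP(z)$ is *h-extendible* if it has the following two properties, which are known to be equivalent [Y, DH]:

1. $\{\operatorname{Im}w=P(z)\}$ has finite D'Angelo type at $0$.
2. There is a function $\mathfrak a$, smooth and positive off $0$ and homogeneous of degree $m$, such that $P-\mathfrak a$ is strictly plurisubharmonic off $0$.

Let $X$ be a compact CR manifold of hypersurface type and dimension $2n+1\ge3$, with a Hermitian metric as in [Hs].

**Definition.** A point $p\in X$ is *h-extendible* if there are coordinates $(z,t)$ centred at $p$ and a frame $Z_1,\dots,Z_n$ of $T^{1,0}X$ such that, as $h\to0$, the pull-back of $h^{w_j}Z_j$ under $x\mapsto h\cdot x$ tends to
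$$Z_j^0=\partial_{z_j}+i\Phi_{z_j}\partial_t,\qquad 
\Phi=\sum_{j\le\nu}\lambda_j|z_j|^2+P(z_{\nu+1},\dots,z_n). \tag{1.1}$$
Here $\lambda_j\in\mathbb R\setminus\{0\}$ and $P$ is h-extendible.

This covers every non-degenerate point ($\nu=n$, $m=2$). It also covers the origin of every hypersurface
$$\operatorname{Im}w=\Phi(z)+(\text{terms of weight}>m\text{ in }z,\operatorname{Re}w).$$
Nothing is assumed about the Levi form at other points.

We normalize the data as follows. Apply Gram–Schmidt to the frame in order of increasing weight. Linear changes among variables of equal weight then restore (1.1) with an orthonormal frame. Adding to each $z_k$ a real-linear function of the variables of larger weight gives $Z_j(0)=\partial_{z_j}$ without changing the limits. Rescale $t$ so that $|dt|=1$ at $p$. Let $e_j$ be the coframe dual to $\bar Z_j$ and $v(x)\,dx$ the volume form. Kernels are written as matrices in the frame $e_J$.

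Let $n_-$ and $n_+$ be the numbers of negative and positive $\lambda_j$. Put
$$J_+=\{j\le\nu:\lambda_j<0\},\qquad J_-=\{1,\dots,n\}\setminus J_+,\qquad q_\pm=|J_\pm| .$$
For $\tau\ne0$ of sign $\sigma$, let $\mathsf p_\tau$ be the orthogonal projection of $L^2(\mathbb C^n;\Lambda\mathbb C^n)$ onto the forms $g\,e_{J_\sigma}$ with
$$(\partial_{z_j}-\tau\Phi_{z_j})g=0\ \ (j\in J_\sigma),\qquad(\partial_{\bar z_j}+\tau\Phi_{\bar z_j})g=0\ \ (j\notin J_\sigma).$$
Its kernel is smooth, and we shall see that it has positive trace on the diagonal. Let $\mathsf p^{(q)}_\tau$ be its part in degree $q$. We write $y=(z',t')$ for a second point.

### New results

**Theorem A.** Let $p\in X$ be h-extendible and $q\in\{q_+,q_-\}$. Suppose that $\Box_b^{(q)}$ has closed range and that
$$n_+\ge n_-\quad\text{or}\quad 2n_-\ge n. \tag{1.2}$$
Let $\Pi$ be the Szegő projection on $(0,q)$-forms.

(a) As $\varepsilon\to0$, in $\mathcal D'(\mathbb R^{2n+1}\times\mathbb R^{2n+1})$,
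$$\Pi(\varepsilon\cdot x,\varepsilon\cdot y)\sim\sum_{j\ge0}\varepsilon^{j-Q}K_j(x,y)+\log\varepsilon\sum_{j\ge0}\varepsilon^jG_j(x,y).$$
Each $G_j$ is a weighted homogeneous polynomial of degree $j$, and
$$K_0=\frac1{2\pi v(0)}\int_{\mathbb R} e^{i(t-t')\tau}\,\mathsf p^{(q)}_\tau(z,z')\,d\tau\ \ne0 .$$

(b) Suppose also that $\Pi$ maps smooth forms to forms that are smooth on a fixed neighbourhood of $p$. Then there are Schwartz functions $a_j^\pm$ on $\mathbb C^n$ such that, near $p$,
$$\Pi(x,p)\sim\sum_{\sigma:\,q_\sigma=q}\ \sum_{j\ge0}\int_1^\infty e^{i\sigma t\tau}\,\tau^{(Q-m-j)/m}\,a_j^\sigma(\tau^{1/m}\cdot z)\,d\tau .$$
The remainder is of class $C^l$, for any given $l$, once enough terms are taken.

Condition (1.2) is automatic if $n_-=0$, or if the Levi form has at most one zero eigenvalue at $p$.

Now let $X=\partial M$, where $M$ is a smooth relatively compact domain in a Hermitian manifold of dimension $n+1$. Use normal coordinates $\mathbf x=(x,r)$ and $\mathbf y=(y,r')$, where $r$ is the distance to $X$. Put $h\cdot\mathbf x=(h\cdot x,h^mr)$.

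**Theorem B.** Let $p\in\partial M$ be h-extendible. Put $\sigma=+$ if the complex structure maps $\partial_t$ at $p$ to an inward vector, and $\sigma=-$ otherwise. Let $q=q_\sigma$, and suppose that the $\bar\partial$-Neumann Laplacian $\Box^{(q)}$ has closed range. Then the Bergman kernel for $(0,q)$-forms satisfies
$$B(\varepsilon\cdot\mathbf x,\varepsilon\cdot\mathbf y)\sim\sum_{j\ge0}\varepsilon^{j-Q-m}K_j(\mathbf x,\mathbf y)+\log\varepsilon\sum_{j\ge0}\varepsilon^jG_j(\mathbf x,\mathbf y)$$
in $C^\infty(\{r,r'>0\})$. Each $G_j$ is a weighted homogeneous polynomial of degree $j$, and
$$K_0=\frac1{\pi v(0)}\int_{\sigma\tau>0}|\tau|\,e^{i(t-t')\tau-(r+r')|\tau|}\,\mathsf p_\tau(z,z')\,d\tau .$$

**Corollary C.** Let $\Omega\subset\mathbb C^{n+1}$ be a smoothly bounded pseudoconvex domain. Let $p$ be a boundary point that is h-extendible in the sense of [Y, DH], of multitype $(1,m_1,\dots,m_n)$, and put $m=\operatorname{lcm}(m_j)$.

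1. At distance $r$ along the inner normal at $p$, the Bergman kernel of $\Omega$ on the diagonal satisfies
$$B\sim r^{-2-\sum_j2/m_j}\sum_{j\ge0}\alpha_jr^{j/m}+\log r\sum_{j\ge0}\beta_jr^j,\qquad\alpha_0>0 .$$
2. Both parts of Theorem A hold for the Szegő kernel of $\partial\Omega$ on functions.
3. If $n\ge2$ and $\Omega\Subset\Omega'$, with $\Omega'$ smoothly bounded and pseudoconvex, then Theorem B holds at $p$ for $(0,n)$-forms on $\Omega'\setminus\overline\Omega$.

This applies, for example, at all finite type points of convex domains and all pseudoconvex finite type points of Levi corank one.

As in [HS], the expansions are centred at $p$. At a non-degenerate point they are the weighted Taylor expansions of Hsiao's Fourier integrals. His description is also locally uniform in $p$. We make no such claim, since the exponent $Q/m$ jumps at degenerate points.

### Method

The rescaled Kohn Laplacian degenerates in the variables $z_j$, $j>\nu$, so we do not perturb a model Laplacian in degree $q$. We perturb the complexes $\bar\partial_b$ and $\bar\partial_b^*$ separately, using opposite rescalings of the coframe. A Laplacian is inverted only in degrees below $q$. This determines the projection at each frequency scale, and we then sum over the scales.

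Rescaling at the point follows [HS], and the reduction to the boundary follows [Hs, Part II]. We also use Catlin's weights, McNeal's self-bounded gradient device, Agmon's weighted estimates, and the idea of the Brüning–Seeley singular asymptotics lemma. The packets of Section 3 are a weighted version of the Hermite distributions of Boutet de Monvel and Guillemin.

## 2. The model complex

We write $e_j$ also for exterior multiplication, $\iota_j$ for its adjoint, and $\mathcal S$ for Schwartz space.

**Lemma 1.** Let $P$ be h-extendible on $\mathbb C^\ell$. Let $D=\sum e_j(\partial_{\bar z_j}+P_{\bar z_j})$, with Euclidean formal adjoint $D^*$. Let $\mathsf p$ be the orthogonal projection onto the $L^2$ functions annihilated by $D$, extended by zero in positive degrees. Then $\mathsf p$ is continuous on $\mathcal S$, and there are continuous operators $H,H'$ on $\mathcal S(\mathbb C^\ell;\Lambda\mathbb C^\ell)$ with
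$$DH+HD=D^*H'+H'D^*=1-\mathsf p .$$
Moreover $\mathsf p(z,z)>0$ for all $z$.

*Proof.* **Step 1: weights.** We claim there is a closed ball $K$ about $0$ with the following property. For each $N$ there is a smooth $\psi$ with $0\le\psi\le1$ such that, for all large $\tau$,
$$i\partial\bar\partial(\tau P+\psi)-2i\partial\psi\wedge\bar\partial\psi\ge N\,i\partial\bar\partial|z|^2\quad\text{on }K. \tag{2.1}$$

By Catlin's theorem [C, Theorem 9.2], a pseudoconvex finite type point has a fixed neighbourhood in the boundary along which there are smooth ambient functions with values in $[0,1]$ and arbitrarily large complex Hessian. Take such a function for $\operatorname{Im}w=P(z)$, with Hessian at least $N$. Let $f(z,t)$ be its exponential, restricted to $w=t+iP(z)$.

For a constant unit vector $u$ put $c=\partial_uP$ and $Z=\partial_u+ic\partial_t$. At a point where $u$ is null for $\partial\bar\partial P$ we have
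$$Z\bar Zf\ge N+e^{-1}|Zf|^2,\qquad
\partial_u\bar\partial_uf=Z\bar Zf+2\operatorname{Re}(i\bar c\,\partial_tZf)+|c|^2\partial_t^2f .$$
Fix a real cutoff $\gamma(t)$ supported near $0$ with $\int\gamma^2=1$, and put $\psi_0=\int f\gamma^2dt\in[1,e]$. Integration by parts in $t$ and Cauchy–Schwarz give $\partial_u\bar\partial_u\psi_0\ge N-C$ on null vectors, with $C$ independent of $N$.

The function $\psi=\frac12e^{\psi_0-e}$ satisfies
$$i\partial\bar\partial\psi-2i\partial\psi\wedge\bar\partial\psi\ge\psi\, i\partial\bar\partial\psi_0 .$$
Compactness of the unit sphere bundle over $K$ now gives (2.1), after renaming $N$.

**Step 2: a Hardy inequality.** Modify $P-\mathfrak a$ in the unit ball to a smooth strictly plurisubharmonic function. To do so, add a small multiple of a cut-off $\log|z|$ and take a regularized maximum with $|z|^2-C$. Let $\omega$ be the resulting Kähler form, and let $\rho\ge1$ be smooth and equal to $\mathfrak a$ outside a compact set. By homogeneity, $|d\log\rho|_\omega^2\le C/\rho$. Also $\omega$, $\omega^{-1}$ and their derivatives grow at most polynomially.

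Regard $D$ as acting on $(\ell,j)$-forms. Let $D_\omega^*$ be its adjoint for $\omega$, and put $\mathfrak q(u)=\|Du\|_\omega^2+\|D_\omega^*u\|_\omega^2$. Let $u$ be compactly supported, with $j\ge1$. Suppose that on its support $0\le\psi\le1$ and
$$i\partial\bar\partial(2P+\psi)-2i\partial\psi\wedge\bar\partial\psi\ge V\omega,\qquad V\ge0 .$$
The Bochner–Kodaira inequality with weight $2P+\psi$ then gives $2e\,\mathfrak q(u)\ge\int V|u|_\omega^2$. The gradient term accounts for removing $\psi$ from the adjoint.

For large $R$ we have $\{\rho\le4R\}\subset s\cdot K$ with $s=CR^{1/m}$. Use the weight $\psi(s^{-1}\cdot z)$ and (2.1) with $\tau=2s^m$. For $u$ supported in $\{\rho\le4R\}$ this gives $\mathfrak q(u)\ge\int V_R|u|^2_\omega$, where $V_R$ is continuous and positive, and
$$V_R\ge N(R)/R\quad\text{on }\{R\le\rho\le4R\},\qquad N(R)\to\infty .$$

Put $R_i=2^iR_0$. Choose $\sum\chi_i^2=1$ with $\chi_0$ supported in $\{\rho\le4R_0\}$ and $\chi_i$ supported in $\{R_i\le\rho\le4R_i\}$ for $i\ge1$. We can arrange $\sum|d\chi_i|_\omega^2\le C\rho^{-1}1_{\rho\ge2R_0}$, with $C$ independent of $R_0$. Now
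$$\mathfrak q(u)=\sum_i\mathfrak q(\chi_iu)-\sum_i\big\||\bar\partial\chi_i|\,u\big\|_\omega^2 .$$
For large $R_0$ it follows that, for all compactly supported $u$ with $j\ge1$,
$$\mathfrak q(u)\ge\int V|u|_\omega^2,\qquad V\ge c/\rho,\qquad \rho V\to\infty\text{ at infinity}. \tag{2.2}$$

**Step 3: solving in $\mathcal S$.** Let $\Box=DD_\omega^*+D_\omega^*D$, and let $f\in\mathcal S$ have degree $j\ge1$. By (2.2) and the Riesz theorem, $\Box u=f$ has a solution in the $\mathfrak q$-completion of $C_c^\infty$. For $g=\min(\rho,T)^N$ we have
$$\mathfrak q(gu)=\operatorname{Re}(f,g^2u)_\omega+\big\||\bar\partial g|\,u\big\|_\omega^2,\qquad|\bar\partial g|^2\le CN^2g^2/\rho .$$
By (2.2) the last term is absorbed outside a compact set independent of $T$. Letting $T\to\infty$ shows that $\rho^Nu\in L^2$ for every $N$. Interior elliptic estimates on balls of radius $\langle z\rangle^{-C}$ have polynomially growing constants, so $u\in\mathcal S$. By (2.2), $\Box$ is also injective on $\mathcal S$. Hence it is an automorphism of $\mathcal S$ in positive degrees.

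In degree zero the $\omega$-norm is a constant multiple of the Euclidean norm. There $1-D_\omega^*\Box^{-1}D$ maps into $\ker D$, while $D_\omega^*\mathcal S$ is orthogonal to the $L^2$ kernel of $D$. So this operator is $\mathsf p$.

Take $H=D_\omega^*\Box^{-1}$. Write $(u,u')_\omega=(\mathsf Mu,u')_{\rm Eucl}$. The matrices $\mathsf M^{\pm1}$ preserve $\mathcal S$, and $D^*=\mathsf MD_\omega^*\mathsf M^{-1}$. So $H'=\mathsf M\Box^{-1}D\mathsf M^{-1}$ works.

Finally, by [Hö, Theorem 4.4.4], for each $z_0$ there is an entire $F$ with $F(z_0)=1$ and $\int|F|^2e^{-2(P-\mathfrak a)}\langle z\rangle^{-6\ell}<\infty$. Then $Fe^{-P}\in L^2$, so $\mathsf p(z_0,z_0)>0$. ∎

Let $\xi=(\zeta,\tau)$ be dual to $x=(z,t)$. Fix a sign $\sigma$ and a compact interval $I\subset\{\sigma\tau>0\}$. Put
$$\mathcal V=\{u\in\mathcal S(\mathbb R^{2n+1};\Lambda\mathbb C^n):\ \operatorname{supp}\hat u\subset\{\tau\in I\}\},$$
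$$d_0=\sum_{j\le n}e_j\bar Z_j^0,\qquad d_1=\sum_{j\le\nu}e_j\bar Z^0_j .$$
From now on $\mathsf p$ denotes the operator acting as $\mathsf p_\tau$ at frequency $\tau$. It preserves $\mathcal V$, and on $\mathcal V$
$$\ker d_0=\operatorname{ran}\mathsf p\oplus\operatorname{ran}d_0,\qquad
\ker d_0^*=\operatorname{ran}\mathsf p\oplus\operatorname{ran}d_0^*,\qquad d_1^*\mathsf p=\mathsf p\,d_1=0. \tag{2.3}$$

To see this, note that at $\tau=1$ the complex $d_0$ is the graded tensor product of $D$ and the one-variable complexes $\partial_{\bar z_j}+\lambda_jz_j$. These are annihilation operators if $\lambda_j>0$ and creation operators if $\lambda_j<0$. So they have homotopies as in Lemma 1, with the projection in degree $0$ or $1$ respectively. For a tensor product use $\mathsf p_1\otimes\mathsf p_2$ and $H_1\otimes1+\mathsf p_1\otimes H_2$.

Other $\tau>0$ follow by dilating $z$ and rescaling the $e_j$, which depends smoothly on $\tau$. The case $\tau<0$ follows by applying the conjugate-linear Hodge star $\star(g\,e_J)=\pm\bar g\,e_{J^c}$. It reverses $\tau$ and exchanges $d_0$ and $d_0^*$ up to sign.

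Put $\|u\|_{s,k}=\|\langle x\rangle^ku\|_{H^s}$. A family of operators $B$ on $\mathcal V$ is $O_\mu(h^a)$ if for all $s\in\mathbb Z$ and $k\ge0$ there is $k'$ with
$$\|Bu\|_{s,k}\le Ch^a\|u\|_{s+\mu,k'} .$$
For example, polynomials and $\partial_t$ are $O_0(1)$.

Let $Y_j=Z_j^0$ for $j\le\nu$ and $Y_j=\mu_j\partial_{z_j}$ for $j>\nu$, where $0\le\mu_j\le1$. Let $L_\mu$ be the Laplacian of the complex $\sum e_j\bar Y_j$. Thus $L_0=d_1d_1^*+d_1^*d_1$.

**Lemma 2.** Suppose at least $q$ of the numbers $\sigma\lambda_j$ are negative. In degrees $<q$, $L_\mu$ is invertible on $\mathcal V$. For $Y',Y''\in\{1,Y_j,\bar Y_j\}$ we have $Y'L_\mu^{-1}Y''=O_0(1)$, uniformly in $\mu$.

*Proof.* On the coefficient of $e_J$,
$$L_\mu=\sum_{j\notin J}\bar Y_j^*\bar Y_j+\sum_{j\in J}\bar Y_j\bar Y_j^* .$$
The commutator $[\bar Y_j,\bar Y_j^*]$ is $2\lambda_j\tau$ for $j\le\nu$ and zero otherwise. If $|J|<q$, some $j\notin J$ has $\lambda_j\tau<0$. Hence
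$$(L_\mu u,u)\ge c\Big(\|u\|^2+\sum_j\|Y_ju\|^2+\sum_j\|\bar Y_ju\|^2\Big),$$
and $Y'L_\mu^{-1}Y''$ is uniformly bounded on $L^2$. After a partial Fourier transform and a linear symplectic change of variables, $L_\mu$ is a positive harmonic oscillator with parameters. So $L_\mu^{-1}$ preserves $\mathcal V$.

The commutator of $Y_j$ or $\bar Y_j$ with a coordinate derivative is a multiple of $\partial_t$. With a real coordinate of $z$ it is a constant, and with $t$ it is linear in $z$. Use $[\,\cdot\,,L_\mu^{-1}]=-L_\mu^{-1}[\,\cdot\,,L_\mu]L_\mu^{-1}$. By induction we may move powers of $z$, then powers of $t$, and also derivatives through $Y'L_\mu^{-1}Y''$, producing only products of operators of the same kind. This proves the estimates for $s\ge0$. For $s<0$, write $u=\sum_{|\alpha|\le|s|}\partial^\alpha u_\alpha$ with $u_\alpha\in\mathcal V$ and $\|u_\alpha\|_{0,k}\le C\|u\|_{s,k}$, and move the derivatives to the left. ∎

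## 3. Rescaling

Write $d=\bar\partial_b$. On the chart $\mathcal O$ about $p$ we multiply forms by $v^{1/2}$, so that the measure is Lebesgue measure. Fix $\chi\in C_c^\infty(\mathcal O)$ with $0\le\chi\le1$, equal to $1$ near $p$. Put $U_hu(x)=h^{-Q/2}u(h^{-1}\cdot x)$. For $u\in\mathcal V$,
$$\|\chi U_hu\|_{H^{-N}}\le C_Nh^{mN}\|u\|. \tag{3.1}$$

Let $B$ be a classical pseudodifferential operator on $X$ of order $\mu\in\frac12\mathbb Z$, with full symbol $b$ near $p$. Conjugation by $U_h$ changes the symbol to
$$b(h\cdot x,h^{-m}\eta),\qquad \eta=(h^{m-w_1}\zeta_1,\dots,h^{m-w_n}\zeta_n,\tau). \tag{3.2}$$
For $\tau\in I$, $|\eta|$ is bounded below. We use Taylor's formula in two ways.

**Truncation.** Let $B_h$ be given by (3.2) with $b$ replaced by its Taylor polynomial in $x$ of degree $M$. It preserves $\mathcal V$. It is $O_0(1)$ if $\mu=0$, and $O_c(h^{-c})$ in general. Moreover
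$$\|B\chi U_hu-\chi U_hB_hu\|_{H^s}\le Ch^{M-c}\|u\|_{c,k}, \tag{3.3}$$
where $c$ depends on $s$ and $\mu$ but not on $M$. Indeed, the Taylor remainder is a sum of terms $(h\cdot x)^\alpha b_\alpha(h\cdot x,h^{-m}\eta)$ with $|\alpha|=M+1$, to which the Calderón–Vaillancourt theorem applies. The cutoff and smoothing errors are controlled by the weight $\langle x\rangle^k$ and by (3.1).

**Formal series.** A *packet* is a family $u_h\sim\sum_{j\ge j_0}h^j\chi U_hu_j$ in $C^\infty(X)$, with $u_j\in\mathcal V$. By Borel's lemma, packets modulo $O(h^\infty)$ are the same as formal Laurent series in $\mathcal V((h))$. Expand (3.2) in both $x$ and $\zeta$. This shows that $B$ acts on packets by a formal series with leading term $h^{-m\mu}b_\mu(0;0,\tau)$, where $b_\mu$ is the principal symbol. The series depends only on the symbol near the ray through $(p,\sigma\,dt)$.

Define
$$We_J=h^{w(J)-qm/2}e_J,\qquad w(J)=\sum_{j\in J}w_j .$$
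As formal series,
$$WdW^{-1}=d_0+O(h),\qquad W^{-1}d^*W=d_0^*+O(h). \tag{3.4}$$
For the truncations with large $M$, the same holds with errors $O_1(h)$.

To prove this, write $[\bar Z_i,\bar Z_j]=\sum c_{ij}^k\bar Z_k$. Then
$$d=\sum_j e_j(\bar Z_j+c_j)-\sum_{i<j,\,k}c_{ij}^k\,e_ie_j\iota_k$$
with scalar functions $c_j$. After rescaling and conjugating by $W$, the last coefficients become $h^{w_i+w_j-w_k}c_{ij}^k(h\cdot x)$. These are the structure functions of the rescaled frame. They tend to zero because the $\bar Z_j^0$ commute. This proves the first formula, and the second is its adjoint.

## 4. The projection at one scale

Let $S$ be an orthogonal projection on $L^2_{(0,q)}(X)$. Let $A_1,A_2$ be invertible elliptic classical pseudodifferential operators on forms of all degrees. We require that they preserve degree, have orders in $\frac12\mathbb Z$, and have scalar principal symbols. Assume:

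* **(H1)** $dA_1S$ and $d^*A_2S$ map $L^2$ into $C^\infty$.
* **(H2)** If $u$ is a packet and $dA_1u$, $d^*A_2u$ are $O(h^\infty)$, then $\|(1-S)u\|=O(h^\infty)$.
* **(H3)** Among the $\sigma\lambda_j$, at least $q$ are negative or at least $n-q$ are positive.

Embed $L^2(X)$ in $\mathsf H=L^2(\mathbb R^{2n+1})\oplus L^2(X\setminus\mathcal O)$. Let $U_h$ act as the identity on the second summand, so that it is unitary on $\mathsf H$. Put $S(h)=U_h^{-1}S\chi U_h$.

**Proposition 3.** Let $\varphi\in\mathcal V$ have degree $q$.

(i) There are continuous operators $S_j$ on $\mathcal V$ such that $h^{-N}\|S(h)\varphi-\sum_{j<N}h^jS_j\varphi\|_{\mathsf H}$ is bounded by a continuous seminorm of $\varphi$, for each $N$. We have $S_0=\mathsf p$. If $q\ne q_\sigma$, all $S_j$ vanish.

(ii) There is $c$ such that, for every $N$ and suitable $k$ and $C$,
$$\|S(h)\varphi\|\le Ch^{-c}\|\varphi\|_{-N,k}+Ch^N\|\varphi\|_{c,k}.$$

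*Proof.* We use only three facts about $d$: that $d^2=0$, that $d=\sum e_j\bar Z_j+(\text{order }0)$, and (3.4). They also hold for $\pm\star d^*\star^{-1}$, acting on forms with values in $(\Lambda^{0,n})^*$. Conjugating by $\star$ replaces $(\sigma,q)$ by $(-\sigma,n-q)$ and exchanges $A_1$ and $A_2$. So we may assume that at least $q$ of the $\sigma\lambda_j$ are negative.

If $\mathsf p\ne0$ in degree $q$, it follows that $J_\sigma=\{j\le\nu:\sigma\lambda_j<0\}$. In every case, therefore,
$$W^{-1}=O(1),\qquad W^{-1}\mathsf p=\mathsf pW^{-1}=\mathsf p\qquad\text{in degree }q. \tag{4.1}$$

Put $d^\dagger=A_1A_2^{-1}d^*A_2A_1^{-1}$ and $d'=(d^\dagger)^*$. Then $(d^\dagger)^2=0$, and $d^\dagger-d^*$ and $d'-d$ have order zero. By (H1), the closed graph theorem and duality,
$$SA_1^*d^*\ \text{ and }\ SA_1^*d'\ \text{ are bounded }H^{-N}\to L^2\text{ for all }N. \tag{4.2}$$
By (3.1), these two operators annihilate packets modulo $O(h^\infty)$.

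**Proof of (i).** We work in $\mathcal V((h))$. Let $(\mathsf a,\mathsf b)$ be either $h^{m/2}(d,d^\dagger)$ or $h^{m/2}(d',d^*)$. Then $\mathsf a=d_1+O(h)$, $\mathsf b=d_1^*+O(h)$ and $\mathsf b^2=0$. By Lemma 2, $\mathsf{ab}+\mathsf{ba}=L_0+O(h)$ has a formal inverse $\mathsf G$ in degrees $<q$, and $\mathsf G$ commutes with $\mathsf b$. In degree $q$ put $T=1-\mathsf{aGb}$. Then $T=O(1)$, and by (2.3)
$$\mathsf bT=0,\qquad T\mathsf p=\mathsf p+O(h),\qquad\mathsf pT=\mathsf p+O(h). \tag{4.3}$$
Write $T_1$ and $T_2$ for the operators obtained from the first and second pair.

*Claim 1: every $u\in\operatorname{ran}\mathsf p$ of degree $q$ is the leading term of a packet fixed by $S$ modulo $O(h^\infty)$.*

We may assume $q=q_\sigma$. Then $d_0$ is exact in degree $q+1$. Put $\tilde d=WdW^{-1}$ and start with $\tilde u=u$. If $\tilde d\tilde u=h^jg+O(h^{j+1})$ with $j\ge1$, then $d_0g=0$. Write $g=d_0g'$ and replace $\tilde u$ by $\tilde u-h^jg'$. In the limit, $\tilde u=u+O(h)$ and $\tilde d\tilde u=0$.

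By (4.1) and (4.3), $f=T_1W^{-1}\tilde u$ equals $u+O(h)$ and satisfies $df=d^\dagger f=0$. By (H2), $S$ fixes $A_1^{-1}f$. The leading coefficient of $A_1^{-1}$ is a nonvanishing scalar function of $\tau$. It is an automorphism of $\mathcal V$ commuting with $\mathsf p$, so the claim follows.

*Claim 2: every $\varphi\in\ker\mathsf p$ of degree $q$ is the leading term of a packet annihilated by $S$ modulo $O(h^\infty)$.*

The series $\psi=W^{-1}T_2\varphi$ is $O(1)$ and is annihilated by $\tilde d^*=W^{-1}d^*W$. By (2.3), its constant term is $u_0+d_0^*\beta_0$ with $u_0\in\operatorname{ran}\mathsf p$. By (4.1) and (4.3), $u_0=\mathsf p\varphi=0$.

Subtract $W^{-1}T_2u_0+\tilde d^*\beta_0$ from $\psi$ and divide by $h$. The result is again $O(1)$ and $\tilde d^*$-closed. Repeating this step gives
$$T_2\varphi=\sum_{j\ge1}h^jT_2u_j+d^*W\beta,\qquad u_j\in\operatorname{ran}\mathsf p .$$
Since $\varphi-T_2\varphi\in\operatorname{ran}d'$, some series $\varphi+O(h)$ lies in $\operatorname{ran}d'+\operatorname{ran}d^*$. By (4.2), $SA_1^*$ annihilates it. The leading coefficient of $A_1^*$ is dealt with as in Claim 1.

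Now apply the claims to $\mathsf p\varphi$ and $(1-\mathsf p)\varphi$, subtract the two packets from $\varphi$, and iterate on the remainder. This writes $\varphi$ as a fixed packet, with leading term $\mathsf p\varphi$, plus an annihilated packet. If $q\ne q_\sigma$, the fixed packet is zero. So the expansion holds for each $\varphi$, with coefficients in $\mathcal V$. The coefficients are unique, hence linear in $\varphi$. The Banach–Steinhaus and closed graph theorems give their continuity and the uniform remainder bounds.

**Proof of (ii).** We now use truncations of degree $M$. The letter $c$ denotes constants independent of $M$, and $\approx$ means equality modulo $O_c(h^{M-c})$.

Put $\mathsf n(\varphi)=\|SA_1^*\chi U_h\varphi\|$. By (3.3) applied to $(A_1^*)^{-1}$, it suffices to prove the estimate for $\mathsf n$. Let $\mathsf a=h^{m/2}d'_h$ and $\mathsf b=h^{m/2}d^*_h$. By (3.1), (3.3) and (4.2),
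$$\mathsf n(\varphi)\le Ch^{-c}\|\varphi\|_{c,0},\qquad \mathsf n(\mathsf a\alpha),\ \mathsf n(\mathsf b\alpha)\le Ch^{M-c}\|\alpha\|_{c,k}. \tag{4.4}$$

Take $\mu_j=h^{m/2-w_j}$ in Lemma 2. Because $Z_j(0)=\partial_{z_j}$, the operator $\mathsf a$ equals $\sum e_j\bar Y_j$ up to terms $O_0(h)$ and terms $hCY'$ with $C$ polynomial in $(x,h)$. The same holds for $\mathsf b$ and $\sum\iota_j\bar Y_j^*$. Hence $\mathsf{ab}+\mathsf{ba}=L_\mu+hR$, where $R$ is a sum of terms $Y'CY''$ with $C=O_0(1)$.

By Lemma 2, the operator
$$\mathsf G=L_\mu^{-1}\sum_{j<M}(-hRL_\mu^{-1})^j$$
is $O_0(1)$, and it inverts $\mathsf{ab}+\mathsf{ba}$ on both sides modulo $O_1(h^M)$ in degrees $<q$. Since $\mathsf b^2\approx0$, we get $\mathsf{bG}\approx\mathsf{Gb}$. Thus $T=1-\mathsf{aGb}$ is $O_2(1)$ and $\mathsf bT\approx0$.

Put $\tilde d^*=W^{-1}d_h^*W$ and
$$F=\sum_je_j\partial_{\bar z_j}\Big(1-\sum_k\partial_{z_k}\partial_{\bar z_k}\Big)^{-1},\qquad 
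\Gamma=1-\tilde d^*F-F\tilde d^* .$$
Then $F=O_{-1}(1)$. By (3.4), $\Gamma=O_{-1}(1)+O_0(h)$, and so
$$\Gamma^{2M}=O_{-M}(1)+O_0(h^M).$$
Also $\tilde d^*\Gamma\approx\Gamma\tilde d^*$ and $\tilde d^*W^{-1}T\approx0$. Using $1-\Gamma^{2M}=(1-\Gamma)\sum_{j<2M}\Gamma^j$ we obtain
$$1\approx\mathsf{aGb}+d_h^*WF\sum_{j<2M}\Gamma^jW^{-1}T+W\Gamma^{2M}W^{-1}T .$$
Apply this to $\varphi$ and use (4.4). The result is
$$\mathsf n(\varphi)\le Ch^{-c}\|\varphi\|_{c-M,k}+Ch^{M-c}\|\varphi\|_{c,k}.$$
Take $M\ge N+c$. ∎

## 5. Verification of the hypotheses

**The Szegő projection.** Take $S=\Pi$ and $A_1=A_2=1$. Then (H1) is clear, and (H2) follows from closed range. For $q\in\{q_+,q_-\}$, condition (1.2) says exactly that (H3) holds for both signs. Forms in $\operatorname{ran}S$ have wave front set in the characteristic set of $\Box_b$.

**The Bergman projection.** Here (H3) holds because $q=q_\sigma$. Let $\vartheta$ be the formal adjoint of $\bar\partial$ on $M$, and let $\gamma$ be restriction to $X$.

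The Dirichlet problem for $\bar\partial\vartheta+\vartheta\bar\partial$ is uniquely solvable. Indeed, a solution with zero boundary values is annihilated by $\bar\partial$ and $\vartheta$. So is its extension by zero, which vanishes by unique continuation. Let $E$ be the Poisson operator. We use its standard calculus [BM]; see also [Hs, Part II, §§4–5].

Split boundary values into tangential and normal parts. Identify normal $k$-forms with tangential $(k-1)$-forms by contraction with $\bar\partial r$. Then
$$\gamma\bar\partial E=\begin{pmatrix}d&0\\R_-&*\end{pmatrix},\qquad
\gamma\vartheta E=\begin{pmatrix}\vartheta_b&R_+\\0&-d^*\end{pmatrix}.$$
The first row of the first matrix is the definition of $d$. The second row of the second follows by applying Green's formula twice to $(\bar\partial\bar\partial F',F)_M=0$.

Let $\mathsf T$ be the unit tangent field that the complex structure maps to the inner normal. Since $E$ has principal symbol $e^{-r|\xi|}$, the operators $R_\pm$ have scalar principal symbols equal to nonzero constants times $|\xi|\pm\langle\xi,\mathsf T\rangle$. Put $\Sigma=\{\langle\xi,\mathsf T\rangle=|\xi|\ne0\}$, which contains $(p,\sigma\,dt)$. Then $R_-$ is elliptic off $\Sigma$, and $R_+$ is elliptic on $\Sigma$.

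The two matrices have square zero and anticommute, because $\bar\partial$ and $\vartheta$ preserve solutions of the Laplace equation. Hence
$$\vartheta_bR_+=R_+d^*,\qquad R_+R_-=-d\vartheta_b-\vartheta_bd. \tag{5.1}$$

Define a positive operator $A$ on tangential forms by $(A^2u,u')_X=(Eu,Eu')_M$. By Seeley's theorem on complex powers, $A$ is classical and elliptic of order $-\frac12$, with principal symbol $(2|\xi|)^{-1/2}$. The operator $\mathcal E=EA^{-1}$ is an isometry into $L^2(M)$.

Every form in $\ker\Box^{(q)}$ is $Ef$, where $f\in H^{-1/2}$ is tangential and $df=\vartheta_bf=R_-f=0$. Therefore
$$B=\mathcal ES\mathcal E^*,$$
where $S=\mathcal E^*B\mathcal E$ is an orthogonal projection. Forms in its range have wave front set in $\Sigma$.

Modify $R_+$ away from $\Sigma$ so that its principal symbol is a constant times a positive function. It then has index zero in each degree. Adding a smoothing operator gives an invertible operator $R$. Put $A_1=A^{-1}$ and $A_2=R^{-1}A^{-1}$.

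For $f\in A^{-1}\operatorname{ran}S$, (5.1) shows that $R_+d^*R^{-1}f=\vartheta_bR_+R^{-1}f$ is smooth. Ellipticity of $R_+$ on $\Sigma$ gives (H1).

If $u$ is as in (H2) and $f=A^{-1}u$, then (5.1) gives first $\vartheta_bf=O(h^\infty)$ and then $R_-f=O(h^\infty)$. So $Ef\in\operatorname{Dom}\bar\partial^*$, and $\bar\partial Ef$ and $\bar\partial^*Ef$ are $O(h^\infty)$. By closed range,
$$\|(1-S)u\|=\|(1-B)Ef\|=O(h^\infty).$$
This is (H2).

## 6. Proof of Theorems A and B

We treat both kernels together and call them $K$. In the Szegő case the variables $r,r'$ are absent, $\mathcal E=1$ and $\kappa=Q$. In the Bergman case $\kappa=Q+m$. We work with the kernel multiplied by $(v(x)v(y))^{1/2}$. Removing this smooth factor preserves the form of the expansions.

### Decomposition into scales

Componentwise, $K(\mathbf x,\mathbf y)=(Sf_{\mathbf y},f_{\mathbf x})$, where $(u,f_{\mathbf x})=(\mathcal Eu)(\mathbf x)$. Near $p$,
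$$f_{\mathbf x}=\chi g_{\mathbf x}+s_{\mathbf x},\qquad\hat g_{\mathbf x}(\xi)=e^{-i\langle x,\xi\rangle}b(x,r,\xi),$$
where $s_{\mathbf x}\in C^\infty(X)$ depends smoothly on $\mathbf x$ up to $r=0$.

In the Szegő case $b=1$ and $s=0$. In the Bergman case $b$ is a classical Poisson symbol. This means that, locally uniformly for $\eta\ne0$,
$$h^{m/2}b(x,h^mr,h^{-m}\eta)\sim\sum_j h^{mj}b_j(x,r,\eta)$$
in the space of functions smooth in $(x,\eta)$ and Schwartz in $r\ge0$. The leading term is $b_0=(2|\eta|_x)^{1/2}e^{-r|\eta|_x}$ on tangential components and zero on normal ones. In this case we cut off $b$ and $s$ away from $p$, so that they are defined for all $\mathbf x$.

Choose a real $\theta\in C_c^\infty(\mathbb R^{2n+1})$ equal to $1$ near $0$, and define $\phi$ by $\phi(h^m\xi)=-h\partial_h\theta(h^m\xi)$. With $D_x=-i\partial_x$, put
$$f^h_{\mathbf x}=\chi\,\theta(h^mD_x)g_{\mathbf x}+s_{\mathbf x}.$$
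The kernel $(Sf^h_{\mathbf y},f^h_{\mathbf x})$ is smooth for $h=1$ and tends to $K$ as $h\to0$. Differentiating in $h$ gives, modulo a smooth kernel,
$$K\equiv\int_0^1\Big[\big(S\chi\,\phi(h^mD_x)g_{\mathbf y},f^h_{\mathbf x}\big)+\text{adjoint kernel}\Big]\frac{dh}h. \tag{6.1}$$

Split $\phi=\phi_++\phi_-+\phi_0$, with $\phi_\pm$ supported in $\{\pm\tau>0\}$ and $\phi_0$ supported in $\{|\tau|\le|\zeta|\}\setminus\{0\}$. If the chart is small, the wave front statements of Section 5 give $\|S\chi\phi_0(h^mD_x)\|=O(h^\infty)$. In the Bergman case the same holds for $\phi_{-\sigma}$. These terms contribute kernels smooth up to the boundary, and we discard them.

For each remaining term $\phi_\sigma$, choose $I$ so that $\operatorname{supp}\phi_\sigma\subset\{\tau\in I\}$. Define
$$\varphi_{h,\mathbf y}=h^{\kappa/2}U_h^{-1}\phi_\sigma(h^mD_x)g_{h\cdot\mathbf y}.$$
With $\eta$ as in (3.2),
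$$\hat\varphi_{h,\mathbf y}(\xi)=e^{-i\langle y,\xi\rangle}c_h(h\cdot y,r',\eta). \tag{6.2}$$
The symbol $c_h$ is supported in a fixed compact set of $\eta$, is bounded with all derivatives, and is Schwartz in $r'$. It has an expansion in powers of $h^m$ in this class.

### Pointwise expansion at one scale

**Lemma 4.** For data of the form (6.2), there are smooth $\mathcal V$-valued functions $F_j(\mathbf y)$ such that, for all $N$, $\alpha$ and $L$,
$$\Big\|\partial_{\mathbf y}^\alpha\Big(S(h)\varphi_{h,\mathbf y}-\sum_{j<N}h^jF_j(\mathbf y)\Big)\Big\|_{\mathsf H}\le Ch^N\langle y\rangle^k\langle r'\rangle^{-L}.$$
Each seminorm of $\partial^\alpha_{\mathbf y} F_j$ is $O(\langle y\rangle^k\langle r'\rangle^{-L})$. The exponents $k$ do not depend on $L$ or on the symbol $c_h$.

*Proof.* We may replace $c_h$ by $r'^L\partial_{r'}^lc_h$, so it suffices to argue uniformly in the parameter $r'$. Put $F(h,y)=S(h)\varphi_{h,\mathbf y}$.

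After integration against a Schwartz function of $y$, (6.2) has an expansion in $\mathcal V$, by Taylor's formula and integration by parts. Proposition 3(i) therefore gives $F(h,\cdot)\sim\sum h^jF_j$ as tempered distributions in $y$. The $F_j$ are $\mathcal V$-valued distributions.

Let $R_N$ be the remainder after $N$ terms, and let $\Delta_i$ be the Littlewood–Paley blocks in $y$. Below, $\lesssim$ allows a power of $\langle y\rangle$. We have just shown that
$$\|\Delta_iR_N\|\lesssim h^N2^{ik_N}. \tag{6.3}$$

From (6.2), for $N>|\alpha|+n$,
$$\|\partial_y^\alpha\varphi_{h,\mathbf y}\|_{-N,k}\lesssim1,\qquad\|\partial_y^\alpha\varphi_{h,\mathbf y}\|_{c,k}\lesssim h^{-m(c+|\alpha|+n)} .$$
Proposition 3(ii) with $N$ large gives $\|\partial_y^\alpha F(h,y)\|\lesssim h^{-c}$, with $c$ independent of $\alpha$.

Suppose that $F_0,\dots,F_{N-1}$ are smooth $\mathsf H$-valued functions with polynomially bounded derivatives. Then
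$$\|\Delta_iR_N\|\lesssim h^{-c}2^{-iL}\quad\text{for every }L. \tag{6.4}$$
Since $h^NF_N=R_N-R_{N+1}$,
$$\|\Delta_iF_N\|\lesssim h^{-c-N}2^{-iL}+h\,2^{ik_{N+1}} .$$
Choose $h=2^{-iL'}$ with $L'$ large, and then $L$ larger still. This shows that $\Delta_iF_N$ decays faster than any power of $2^{-i}$. By induction all $F_j$ are smooth, and (6.4) holds for all $N$.

The geometric mean of (6.3) and (6.4) bounds every derivative of $R_N$ by $h^{(N-c)/2}$. Applying this with a larger $N$ gives the stated remainder estimate.

Each Schwartz seminorm of $\Delta_iF_j(y)$ grows at most like a power of $2^i$, while its $L^2$ norm decays rapidly. By interpolation every seminorm decays rapidly, so $F_j$ is smooth with values in $\mathcal V$. None of the exponents used depends on $c_h$. ∎

Let $\mathcal K(h;\mathbf x,\mathbf y)$ be $h^\kappa$ times the remaining integrand of (6.1), evaluated at $(h\cdot\mathbf x,h\cdot\mathbf y)$. It is a sum of terms
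$$\big(S(h)\varphi_{h,\mathbf y},\ h^{\kappa/2}U_h^{-1}f^h_{h\cdot\mathbf x}\big)_{\mathsf H} \tag{6.5}$$
and their adjoints.

Each $\mathbf x$-derivative of the second factor is bounded by a power of $h^{-1}$. So we may insert the expansion of Lemma 4. In the pairing with $F_j(\mathbf y)\in\mathcal V$, omitting $\chi$ and $s_{\mathbf x}$ costs $O(h^\infty)$, by rapid decay and (3.1). What remains is the integral of $\hat F_j(\mathbf y)$ against an expression of the form (6.2), with $\theta$ in place of $\phi_\sigma$. Only $\tau\in I$ occurs, so Taylor's formula expands it. Thus
$$\mathcal K(h)\sim\sum_{j\ge0}h^j\mathcal K_j$$
in the space of smooth functions with polynomially bounded derivatives.

### Summation over the scales

Put $\Psi(h,\lambda)=\mathcal K(h;\lambda\cdot\mathbf x,\lambda\cdot\mathbf y)$. In the Szegő case we integrate this against a test function of $(x,y)$. In the Bergman case we regard it as an element of $C^\infty(\{r,r'>0\})$. Then
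$$\Psi(h,\cdot)\sim\sum_j h^j\Psi_j\quad\text{in }\mathcal S([0,\infty)). \tag{6.6}$$

Only the decay as $\lambda\to\infty$ needs proof. In the Bergman case it follows from the factor $\langle r'\rangle^{-L}$ in Lemma 4. In the Szegő case, (6.5) is $\partial_{t'}^L$ of the same expression with $\phi_\sigma$ replaced by $(-i\tau)^{-L}\phi_\sigma$. Integration by parts gains $\lambda^{-mL}$. In both cases the polynomial growth exponent is independent of $L$. The adjoint terms are symmetric.

By (6.1), the kernel at $(\varepsilon\cdot\mathbf x,\varepsilon\cdot\mathbf y)$ is a smooth function of $\varepsilon\ge0$ plus
$$\int_0^1h^{-\kappa}\Psi(h,\varepsilon/h)\,\frac{dh}h .$$
The $j$-th term of (6.6) contributes
$$\varepsilon^{j-\kappa}\int_\varepsilon^\infty\lambda^{\kappa-j}\Psi_j(\lambda)\frac{d\lambda}\lambda
=\varepsilon^{j-\kappa}(C_j-\gamma_j\log\varepsilon)+(\text{smooth in }\varepsilon\ge0).$$
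Here $\gamma_j$ is the coefficient of $\lambda^{j-\kappa}$ in the Taylor series of $\Psi_j$. It vanishes for $j<\kappa$. Otherwise it is given by the part of weighted degree $j-\kappa$ of the Taylor series of $\mathcal K_j$, which is a polynomial.

The remainder after $N$ terms of (6.6) equals $\sum_{l<L}\lambda^l\rho_l(h)+O(h^N\lambda^L)$ for all $\lambda\ge0$, with $\rho_l=O(h^N)$. If $N>\kappa+L$, it contributes a polynomial in $\varepsilon$ plus $O(\varepsilon^L)$. This proves the expansions in Theorem A(a) and Theorem B.

The leading coefficient is $\int_0^\infty\lambda^\kappa\Psi_0(\lambda)\,d\lambda/\lambda$. Since $S_0=\mathsf p$,
$$\mathcal K_0=\frac1{2\pi}\int 2(\phi\theta)(0,\tau)\,b_0(0,r,0,\tau)\,b_0(0,r',0,\tau)\,e^{i(t-t')\tau}\,\mathsf p_\tau^{(q)}(z,z')\,d\tau .$$
In the Szegő case $b_0=1$, and in the Bergman case the integral is over $\sigma\tau>0$. Now use the homogeneity of $\mathsf p_\tau$ and $b_0$, together with
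$$\int_0^\infty2(\phi\theta)(h^m\xi)\,\frac{dh}h=1\qquad(\xi\neq0).$$
This gives the stated formulas for $K_0$. They are nonzero by the last assertion of Lemma 1.

### Proof of Theorem A(b)

By the closed graph theorem, $\Pi:C^\infty(X)\to C^\infty(V)$ is continuous for a neighbourhood $V$ of $p$. So $\Pi(\cdot,p)$ is defined by duality. Modulo a form smooth on $V$, it equals
$$\int_0^1\Pi\chi\phi(h^mD_x)g_0\,\frac{dh}h .$$
By Lemma 4 at $y=0$, the integrand is
$$\sum_\sigma\sum_{j<N}h^{j-Q}u_j^\sigma(h^{-1}\cdot x)$$
on $V$, up to an error $O(h^{N-Q/2})$ in $L^2$. Here $u_j^\sigma\in\mathcal V$, and $u^\sigma_j=0$ unless $q_\sigma=q$. The density factor is absorbed into the $u_j^\sigma$ by Taylor expansion.

Near $p$ the error is also $O(h^{-c_l})$ in $C^l$, with $c_l$ independent of $N$. By interpolation it is $O(h)$ in any given $C^l$ norm once $N$ is large. Its integral is then of class $C^l$.

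Finally, the Fourier transform in $t$ of $\int_0^1h^{j-Q}u^\sigma_j(h^{-1}\cdot x)\,dh/h$ vanishes for $\sigma\tau<0$. Substituting $h=\lambda|\tau|^{-1/m}$ shows that, for large $\sigma\tau$, it equals $|\tau|^{(Q-m-j)/m}$ times a Schwartz function of $|\tau|^{1/m}\cdot z$. Bounded $\tau$ contribute a smooth term. ∎

## 7. Proof of Corollary C, and indefinite examples

Put $w_j=m/m_j$. By [Y, DH], in suitable holomorphic coordinates $\Omega$ is given near $p$ by
$$\operatorname{Im}w>P_0(z)+(\text{terms of weight}>m),$$
where $P_0$ is weighted homogeneous, plurisubharmonic and of finite type. We must bring $P_0$ to the form (1.1).

Let $z_1,\dots,z_\nu$ be the variables of weight $m/2$ and $z''$ the others. Pluriharmonic terms can be absorbed into $w$. Modulo such terms,
$$P_0=H(z_1,\dots,z_\nu)+2\operatorname{Re}\sum_{j\le\nu}\bar z_jg_j(z'')+P_1(z''),$$
where $H$ is a Hermitian form. The complex Hessian in $z''$ is semipositive and affine in $z_1,\dots,z_\nu$. This forces $\partial\bar\partial g_j=0$, so modulo pluriharmonic terms we may take $g_j$ holomorphic. The form $H$ is positive definite, since the model contains no complex line through $0$.

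Completing the square is now a weighted homogeneous biholomorphism. It gives (1.1) with all $\lambda_j>0$ and with $P$ plurisubharmonic and of finite type. Thus $p$ is h-extendible in our sense, with $n_-=0$, $q_+=0$ and $q_-=n$.

For part 1, $\Box^{(0)}$ has closed range by Hörmander's $L^2$ theorem. Apply Theorem B with $\mathbf x=\mathbf y=(0,1)$ and $\varepsilon=r^{1/m}$. At this point $G_j$ vanishes unless $m$ divides $j$, and $(Q+m)/m=2+\sum2/m_j$.

For part 2, $\bar\partial_b$ has closed range on the boundary of a smoothly bounded pseudoconvex domain [Ko]. The Szegő projection preserves local smoothness near finite type points [Bo]. So both parts of Theorem A apply.

For part 3, $\Box^{(n)}$ has closed range on the region between two smoothly bounded pseudoconvex domains [Sh, Theorem 3.5]. Apply Theorem B with $\sigma=-$. ∎

Theorem A also has degenerate indefinite examples. Take the circle bundle of $L_1\boxtimes\dots\boxtimes L_n$ over a product of compact Riemann surfaces, with the product metric. Let $n_-$ of the curvatures be negative, and let the others be semipositive and vanish to finite order. Every point is h-extendible. On each Fourier mode, $\Box_b$ is a sum of Kodaira Laplacians of the factors. The spectral gap of [MS] and Serre duality bound their nonzero spectra away from zero, so $\Box_b$ has closed range. Theorem A(a) therefore applies wherever (1.2) holds.
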